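# Next-to-Leading Logarithms of the Scalar Bilinears in Inflationary SQED, to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In massless, minimally coupled scalar quantum electrodynamics on de Sitter background, the expectation values of $\varphi^*\varphi$ and $(D_\mu\varphi)^*D_\nu\varphi$ are known at two loops, and at leading logarithm order beyond that. I determine their next-to-leading infrared logarithms at every loop order. These are generated by a Fokker-Planck operator with a one loop diffusion coefficient and a two loop potential. Both are derived in $D$ dimensions and renormalized in $D=4$. The three and four loop coefficients of $\langle\varphi^*\varphi\rangle$ are evaluated in closed form. At two loops the result agrees with the Schwinger-Keldysh computation of Prokopec, Tsamis and Woodard, once one entry of their tables is corrected.

## 1 Introduction

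The variance of a massless, minimally coupled scalar grows during inflation like the logarithm of the scale factor $a$ [1]. If the scalar is charged, this growth gives the photon a mass [2], and the massive photon reacts back on the scalar. Perturbation theory in scalar quantum electrodynamics (SQED) therefore takes the form,

$$\langle\Omega|\varphi^*\varphi|\Omega\rangle=H^2\sum_{n\ge0}e^{2n}\Big\{c_{n,0}\ln^{n+1}a+c_{n,1}\ln^{n}a+\dots\Big\}.\tag{1}$$

The $c_{n,0}$ multiply the leading logarithms, and the $c_{n,1}$ the next-to-leading logarithms (NLL). The vacuum expectation value (VEV) of $(D_\mu\varphi)^*D_\nu\varphi$ has a similar expansion, with one logarithm fewer in each term.

Prokopec, Tsamis and Woodard computed both VEV's at order $e^2$ [3] and used them to find the two loop stress tensor [4]. They also obtained all the leading logarithms [5], by inserting the one loop effective potential into Starobinsky's stochastic formalism [6]. Later work on SQED includes a functional renormalization group treatment at zeroth order in gradients [7] and an analytic one loop photon two-point function [8]. To my knowledge, no next-to-leading logarithm of either bilinear has been computed beyond two loops.

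More is known for scalar potential models. There, corrections to the stochastic formalism have been organized systematically [9, 10], the correction to the diffusion term has been computed [11], and the first sub-leading logarithm has been studied directly [12]. The exact two loop effective potential has also been found [13]. SQED is harder because its leading order is already a one loop effect, exact in the photon mass. The next order needs a two loop potential and a one loop diffusion coefficient, both exact in the photon mass.

This paper determines the NLL terms of both bilinears at all loop orders. Two ideas are borrowed:

- The Fokker-Planck equation can be regarded as an equation for the mixing of undifferentiated operators [10].
- The equilibrium distribution is related to that of the constant mode on the Euclidean sphere [14], that is, to the constraint effective potential [15].

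I derive the versions of these statements that are needed, within perturbation theory and under two customary assumptions about the state, which are listed in section 2.4.

Section 2 sets up the expansion, and section 3 computes the one loop self-mass-squared in a scalar background. Section 4 derives the main result, equation (36). Sections 5 and 6 apply it to the two bilinears, and section 7 is a discussion. The Appendix treats two integrals.

## 2 Feynman Rules

This section fixes notation and reorganizes perturbation theory so that the photon mass is kept to all orders. It ends by showing that late time VEV's obey a closed evolution equation.

### 2.1 Geometry

Set $H=1$, so that $ds^2=a^2(-\mathrm d\eta^2+\mathrm d\vec x^{\,2})$ with $a=-1/\eta$. I use the abbreviations $d=D-1$, $c=D-2$, $\epsilon=D-4$, $L=\ln a$ and $u_\mu=\partial_\mu L$. Then,

$$\nabla_\mu\nabla_\nu L=-g_{\mu\nu}-u_\mu u_\nu,\qquad \Box f(L)=-(\partial_L^2+d\,\partial_L)f .\tag{2}$$

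The Euclidean section is the unit sphere $S^D$. On it, $\theta$ denotes geodesic distance and a dot denotes $\partial_\theta$. Eigenvalues of $-\Box$ are called $q$. Both the function $a^\ell$ and the spherical harmonics of degree $\ell$ have $q=\ell(\ell+d)$.

### 2.2 Expanding SQED at fixed photon mass

All fields are bare, and dimensional regularization is used throughout. The Lagrangian is,

$$\frac{\mathcal L}{\sqrt{-g}}=-(D_\mu\varphi)^*D^\mu\varphi-\tfrac14F_{\mu\nu}F^{\mu\nu}-V(\hat w),\qquad \hat w\equiv2e_0^2\varphi^*\varphi .\tag{3}$$

Here $V=V_1\hat w+V_2\hat w^2$ comprises the conformal and quartic counterterms. These couplings begin at orders $e^2$ and $e^4$ [3], so $V_1$ and $V_2$ are of order one. Their finite parts are arbitrary.

Let $|\Omega_r\rangle$ be the state of [3] with a constant background $r/\sqrt2$ added to $\varphi$. Its VEV's are double series in $e_0^2$ and $w\equiv e_0^2r^2$. Collecting all powers of $w$ gives the loop expansion about a background in which the photon has mass-squared $w$. In this expansion $\partial_r=2e_0\sqrt w\,\partial_w$ is of order $e_0$. A prime on a function of $w$ denotes $\partial_w$.

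For $w>0$, gauge invariant VEV's can be computed in unitary gauge, $\varphi=\rho/\sqrt2$ with $\rho=r+h$,

$$\frac{\mathcal L}{\sqrt{-g}}=-\tfrac12(\partial\rho)^2-\tfrac14F^2-\tfrac12e_0^2\rho^2A^2-V(e_0^2\rho^2).\tag{4}$$

The logarithm of the Jacobian is proportional to $\delta^D(0)$, which vanishes. I shall derive identities for $w>0$, expand them in $w$, and then set $r=0$.

### 2.3 Propagators

The field $h$ has the propagator used in [3], in which $A(y)$ is de Sitter invariant,

$$i\Delta=A(y)+k\ln(aa'),\qquad k=\frac{\Gamma(D-1)}{(4\pi)^{D/2}\Gamma(\frac D2)},\qquad A(0)=-k\pi\cot\frac{\pi D}2 .\tag{5}$$

The volume of $S^D$ is $1/(kd)$. The loop counting parameter is $\alpha_0\equiv e_0^2k$, which is $e_0^2/8\pi^2$ in $D=4$.

The photon is described by the Euclidean scalar propagator $G(\theta)$ of mass-squared $m^2$,

$$\ddot G+d\cot\theta\,\dot G=m^2G,\qquad m^2\equiv w+c .\tag{6}$$

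Its coincidence limit is,

$$G(0)\equiv kj=\frac{\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\,\frac{\Gamma(\frac d2+\nu)\Gamma(\frac d2-\nu)}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)},\qquad\nu^2=\frac{d^2}4-m^2 .\tag{7}$$

For $m^2\to0$ this gives $j=d/m^2+\bar\jmath+O(m^2)$, where the pole comes from the constant mode. The massless propagator $\bar G$ with that mode omitted therefore has,

$$\bar G(0)=k\bar\jmath,\qquad\bar\jmath=-\pi\cot\frac{\pi D}2+\psi(1)-\psi(D)=-\frac2\epsilon-\frac{11}6+O(\epsilon).\tag{8}$$

Expanding (7) about $w=0$ instead gives,

$$j=-\frac1c+j_1w+\Psi(w),\qquad j_1=-\frac{\bar\jmath+1/c+1/d}{c(c-1)}=\frac1\epsilon-1+O(\epsilon).\tag{9}$$

The remainder $\Psi$ is finite. In $D=4$, with $\zeta_n\equiv\zeta(n)$,

$$\begin{aligned}\Psi&=\frac w2\Big[\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)-\psi(1)-\psi(2)\Big]\\&=\tfrac12w^2+(1-\zeta_3)w^3+(\tfrac52-2\zeta_3)w^4+\dots\end{aligned}\tag{10}$$

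In frames parallel transported along the geodesic, the massive photon propagator [16] has one longitudinal and $d$ transverse components,

$$\Delta_\parallel=\frac dw\,\frac{\dot G}{\sin\theta},\qquad\Delta_\perp=\frac{m^2G-\cot\theta\,\dot G}{w},\qquad\frac{\partial_\theta(\sin\theta\,\Delta_\perp)-\Delta_\parallel}{\sin\theta}=\dot G.\tag{11}$$

The third relation follows from (6). It gives the only nonzero component of $\langle F_{\mu\nu}A_{\rho'}\rangle$, namely $\langle F_{\parallel\perp}A_{\perp'}\rangle$. The coincident trace is,

$$T\equiv\langle A_\mu A^\mu\rangle=\frac{kd\,m^2j}{w}.\tag{12}$$

Finally, for $w\ge0$ and $D$ near 4, the square of $G$ has a Källén-Lehmann representation in terms of propagators $G_M$ with $M^2\ge d^2/4$ [17],

$$G^2=\int\mathrm dM^2\varrho(M^2)\,G_M,\qquad b(q)\equiv\int\frac{\mathrm dM^2\varrho(M^2)}{q+M^2}.\tag{13}$$

Each $G_M$ inverts $M^2-\Box$. Hence the same function $b(q)$ gives the action of $G^2$ on spherical harmonics and the action of its retarded part on $a^\ell$. It is analytic near $q=0$, and $b(0)=\int G^2=-kj'$.

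### 2.4 States at late times

I assume that states have two properties at each order of the expansion.

- **(A)** Under the dilatation $x_i\to e^{-L}x_i$ of all its points, a gauge invariant correlator, in orthonormal frames, is a polynomial in $L$ plus exponentially falling terms. I call the polynomial its *secular part*.
- **(B)** The correlators and their secular parts have the short distance singularities of the state-independent operator product expansion [18].

Property (A) is implicit in writing (1). Property (B) is what one means by a perturbatively corrected Bunch-Davies vacuum. It plays the role of the assumption in [3] that corrections to the initial state cancel surface terms. From now on, every VEV means its secular part.

**Lemma.** *Let $\omega$ be a linear combination of the secular parts of such states, expanded at fixed photon mass. Suppose that, at one point $x_0$, $\omega(f(\hat w(x_0)))=0$ for every test function $f$ on $w>0$. Then $\omega=0$.*

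*Proof.* Order by order, a gauge invariant operator is a sum of terms $f(\hat w(x_0))$ times products of $\partial_\mu\rho$ and $A_\mu$, possibly integrated. Suppose that $\omega\neq0$, and let $\omega_0$ be the coefficient of its lowest power of $e_0$.

The field equations, commutation relations and operator product expansion are linear, dilatation covariant relations among correlators, so $\omega$ obeys them. Therefore $\omega_0$ obeys their free versions, in which $\hat w$ is a constant parameter. Its normal ordered correlators of $\partial_\mu\rho$ and $A_\mu$ are consequently smooth solutions of the free equations in each argument.

A smooth solution of $\Box h=0$ freezes at late times, and the frame components of $\partial_\mu h$ tend to zero. So do those of a smooth massive vector field, at least as fast as $1/a$. The normal ordered correlators thus vanish as $L\to\infty$. Being polynomials in $L$, they vanish identically. Only $\omega_0(f)$ remains, and it is zero by hypothesis. This contradicts $\omega_0\ne0$. ∎

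Now define a linear map $E_L$ by,

$$(E_Lf)(w)\equiv\langle\Omega_r|f(\hat w(x))|\Omega_r\rangle .\tag{14}$$

Taylor expansion in $h$ shows that $E_L=1+O(e_0^2)$ is a series of differential operators, so it is invertible. Any state at any time can therefore be matched, on functions of $\hat w$, by a linear combination of the $\Omega_r$ at $L=0$. By the Lemma, the two then agree on everything. Hence each gauge invariant local operator $\mathcal O$ obeys, in every state and at every time,

$$\langle\mathcal O\rangle=\langle F_{\mathcal O}(\hat w)\rangle,\qquad F_{\mathcal O}\equiv E_0^{-1}\langle\Omega_r|\mathcal O|\Omega_r\rangle_{L=0}.\tag{15}$$

Taking $\mathcal O=\partial_Lf(\hat w)$ gives,

$$\partial_L\langle f(\hat w)\rangle=\langle(\Gamma f)(\hat w)\rangle,\qquad E_L=E_0\,e^{L\Gamma},\tag{16}$$

where $\Gamma=E_L^{-1}\partial_LE_L$ depends on neither the time nor the state.

Ordinary perturbation theory shows that $E_L$ maps power series in $w$ to power series in $w$. The same is then true of $\Gamma$. For the states $\Omega_r$, equations (15) and (16) are thus identities between power series, and they hold at $r=0$. An order $e_0^{2n+2}$ term in $\Gamma$ contributes $e_0^{2n}$ times a series in $e_0^2L$. So NLL accuracy requires $\Gamma$ through order $e_0^4$, and $E_0$ through order $e_0^2$.

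## 3 One Loop Self-Mass-Squared

The task here is to express the one loop tadpole and self-mass-squared of $h$ in terms of $j$ and $b$.

The tadpole gives $\Box\langle h\rangle=\partial_rV+e_0^2rT$. By (2) and (12), the mean field drifts at the rate,

$$v\equiv\partial_L\langle h\rangle=-k\,\partial_rW_1,\qquad W_1'=\frac{V'}{kd}+\frac{m^2j}{2w}.\tag{17}$$

From (9), $U_1\equiv W_1+\frac12\ln w$ is regular at $w=0$. It is the effective potential of [5], times the volume of the sphere. The choice of $V$ made in [5] cancels its terms linear and quadratic in $w$, and corresponds to $\delta\xi_{\rm fin}=0$ in [3]. In $D=4$ that choice gives,

$$U_1'=\frac{(w+2)\Psi}{2w}-\frac w2=\Big(\frac54-\zeta_3\Big)w^2+\dots\tag{18}$$

The vertices $e_0^2rhA^2$ and $\frac12e_0^2h^2A^2$ give the self-mass-squared,

$$\Pi(q)=\partial_r^2V+e_0^2T-2e_0^2w\,B(q).\tag{19}$$

Here $B(q)$ is the eigenvalue of the kernel $\Delta_\parallel^2+d\,\Delta_\perp^2$, and $B(0)=-T'$. Massive vector bubbles have been treated by spectral methods in [19]. For present purposes a direct reduction to the scalar bubble is more convenient.

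Away from coincidence, $(\nabla\nabla G)^2=\ddot G^2+d\cot^2\theta\,\dot G^2$. Equations (6) and (11) then imply,

$$w^2(\Delta_\parallel^2+d\,\Delta_\perp^2)=(\nabla\nabla G)^2+d^2\dot G^2+c\,m^4G^2 .\tag{20}$$

The Leibniz rule and Bochner's identity give,

$$\dot G^2=(\tfrac12\Box-m^2)G^2,\qquad(\nabla\nabla G)^2=(\tfrac12\Box-m^2-d)\dot G^2 .\tag{21}$$

Combining these and restoring the contact terms yields,

$$w^2B(q)=\Big[\frac{q^2}4+\Big(m^2-\frac{cd}2\Big)q+d\,m^2w\Big]b(q)+\Big[cd-\frac q2\Big]kj .\tag{22}$$

The two contact terms are fixed as follows. The photon propagator contains only an undifferentiated delta function, so its square contains no $\Box\delta$. The term $-\frac12q\,kj$ removes the $-\frac12G(0)\Box\delta$ present in $\frac14\Box^2G^2$. The constant then follows from $B(0)=-T'$ and $b(0)=-kj'$.

Define $\beta\equiv\partial_qb(0)/k$. Equations (19) and (22) give,

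$$\Pi(0)=kd\,\partial_r^2W_1=\alpha_0d\,\frac Pw,\qquad\Pi_q\equiv\partial_q\Pi(0)=\alpha_0\Big[\frac Rw-2d\,m^2\beta\Big],\tag{23}$$

where,

$$P\equiv1+2wU_1'+4w^2U_1'',\qquad R\equiv(2m^2-cd)\,j'+j .\tag{24}$$

Equation (9) implies $R(0)=\bar\jmath+1/d$ for all $D$.

## 4 The Evolution Operator

I first show that $\Gamma$ is a second order differential operator through order $e_0^4$. Its second derivative term follows from $\Pi$, and its first derivative term from stationarity on the sphere. The potential $V$ is general in this section.

### 4.1 The form of $\Gamma$

Every $h$ line that ends on a photon loop, or on $V$, costs a factor of $e_0$. The cumulants of $h(x)$ are therefore $\kappa_1=O(e_0)$, $\kappa_2=A(0)+2kL+\delta\kappa_2$ with $\delta\kappa_2=O(e_0^2)$, and $\kappa_n=O(e_0^n)$ for $n\ge3$. Because $\partial_r=O(e_0)$, the higher cumulants first enter $E_L$ at order $e_0^6$. Hence,

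$$E_L=\Big[1+\kappa_1\partial_r+\tfrac12(\delta\kappa_2+\kappa_1^2)\partial_r^2\Big]e^{\frac12[A(0)+2kL]\partial_r^2}+O(e_0^6).\tag{25}$$

In $E_L^{-1}\partial_LE_L$, the exponential contributes $k\partial_r^2$. The bracket contributes $v\partial_r$ at order $e_0^2$, and at most two derivatives at order $e_0^4$. Conjugating by the exponential adds a multiple of $[\partial_r^2,v\partial_r]$, which also has at most two derivatives. Therefore,

$$\Gamma=\mathcal D_\Gamma\,\partial_r^2+v_\Gamma\,\partial_r+O(e_0^6),\qquad\Gamma_0=k\partial_r^2+v\partial_r ,\tag{26}$$

where $\Gamma_0$ is the order $e_0^2$ part.

### 4.2 Diffusion

Applying (16) to $\rho$ and $\rho^2$ gives, through order $e_0^2$,

$$\partial_L\kappa_2=2\mathcal D_\Gamma-2\lambda\kappa_2,\qquad\lambda\equiv-\partial_rv=\Pi(0)/d .\tag{27}$$

To this order $\kappa_2$ is the coincident propagator with one insertion of $\Pi$. Decompose it as,

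$$\frac1q-\frac{\Pi(q)}{q^2}=\Big[\frac{1-\Pi_q}q-\frac{\Pi(0)}{q^2}\Big]-\frac{\Pi(q)-\Pi(0)-q\Pi_q}{q^2}.\tag{28}$$

By (13), the last term is a superposition of massive propagators and contact terms. It adds a constant of order $e_0^2$ to $\kappa_2$, which drops out of (27). The same is true of the homogeneous solution fixed by the initial state.

The bracket is $1-\Pi_q$ times the propagator of a free field of small mass-squared $\Pi(0)$. Writing that mass-squared exactly as $\lambda(d-\lambda)$, the free variance is the invariant value $kd/[\lambda(d-\lambda)]+k\bar\jmath+O(\lambda)$ plus a multiple of $a^{-2\lambda}$. It follows that,

$$\mathcal D_\Gamma=k\Big[1-\Pi_q+\frac\lambda d+\bar\jmath\lambda\Big].\tag{29}$$

It is convenient to conjugate by $\Theta\equiv\exp(\frac12k\bar\jmath\,\partial_r^2)$. The commutator with $v\partial_r$ cancels the last term of (29), leaving,

$$\mathcal G\equiv\Theta\,\Gamma\,\Theta^{-1}=\mathcal D\,\partial_r^2+\tilde v\,\partial_r,\qquad\mathcal D=k\Big[1-\Pi_q+\frac{\Pi(0)}{d^2}\Big].\tag{30}$$

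### 4.3 Drift

Because $\Gamma$ is independent of the state, $\tilde v$ can be found from the de Sitter invariant state defined by the functional integral on $S^D$. Let $r$ now be the constant mode of $\rho$, and integrate over it last. At fixed $r$, the field $h(x)$ has zero mean and variance $k\bar\jmath+O(e_0^2)$. Hence,

$$\langle f(\hat w)\rangle_{S^D}\propto\int\mathrm dr\,e^{-W}\big[\Theta f+O(e_0^4)\big],\qquad W=W_1+W_2,\qquad W_2=\frac12{\sum}'\,\frac{\Pi(q)}q .\tag{31}$$

The primed sum runs over all nonconstant harmonics. There are no reducible diagrams because $\bar G$ annihilates constants.

The five sums required are coincidence limits with the constant mode removed,

$$kd\,{\sum}'\Big\{1,\ \frac1q,\ b,\ qb,\ \frac bq\Big\}=\Big\{-kd,\ \ k\bar\jmath,\ \ k^2(j^2+d\,j'),\ \ -2m^2k^2j^2,\ \ k^2S\Big\},\tag{32}$$

where $S\equiv k^{-2}\int_{S^D}G^2\bar G$. The first uses $\delta^D(0)=0$, and the fourth is the coincidence limit of $-\Box G^2$. Writing $\Pi(q)=\Pi(0)-2e_0^2w[B(q)-B(0)]$ and substituting (22) gives the two loop potential,

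$$W_2=\alpha_0\Big\{\frac1{2w}\Big[\bar\jmath P-R-\frac{m^2-cd}d\,j^2\Big]-m^2\big(S+\bar\jmath\,j'\big)\Big\}.\tag{33}$$

At $w=0$ the square bracket equals $\bar\jmath-R(0)+1/d=0$. So $W_2$ is regular for every $D$, as section 2.4 requires.

VEV's in this state do not depend on time. By (16) and (31), $\int\mathrm dr\,e^{-W}\mathcal Gf=0$ for all test functions $f$. This implies $\tilde v=e^W\partial_r(\mathcal De^{-W})+Ce^W$ for some constant $C$.

At each order, $\tilde v$ and the first term on the right are polynomials in $V_1$. The ratio of $e^W$ at two values of $r$ is exponential in $V_1$, so it cannot be a ratio of polynomials. Therefore $C=0$, and $\mathcal G=e^W\partial_r\mathcal De^{-W}\partial_r$.

### 4.4 The final result

In terms of $w$, the operator is,

$$\mathcal G=4\alpha_0\,e^{U}\partial_w\,N\,e^{-U}\partial_w,\qquad U=U_1+W_2,\tag{34}$$

$$N=w+\alpha_0\Big[\frac Pd-R+2d\,m^2w\beta\Big].\tag{35}$$

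It remains to impose the initial condition in $E_L=E_0\Theta^{-1}e^{L\mathcal G}\Theta$. At $r=0$, ordinary perturbation theory gives $E_0F=F(0)+2e_0^2A(0)F'(0)+O(e_0^4)$. Also $\Theta=1+\alpha_0\bar\jmath(\partial_w+2w\partial_w^2)+O(e_0^4)$. Using (5) and (8),

$$E_0\Theta^{-1}F\big|_{r=0}=F(\alpha_0\bar\jmath)+2\alpha_0[\psi(D)-\psi(1)]F'(0)+O(e_0^4).$$

Since $\mathcal GF(0)=4\alpha_0F'(0)$ at lowest order, the second term is a shift of $L$. Thus, for any power series $f$,

$$\boxed{\ \langle\Omega|f(\hat w)|\Omega\rangle=\Big[e^{\tau\mathcal G}\,\Theta f\Big]_{w=\alpha_0\bar\jmath}+O(e_0^4),\qquad\tau=\ln a+\tfrac12\big[\psi(D)-\psi(1)\big].\ }\tag{36}$$

The error is counted at fixed $e_0^2\ln a$. Equation (36) therefore contains the leading and next-to-leading logarithms at every loop order.

## 5 $\langle\Omega|(D_\mu\varphi)^*D_\nu\varphi|\Omega\rangle$

This section reduces the kinetic bilinear to VEV's of the form (36). Homogeneity and isotropy imply,

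$$\langle(D_\mu\varphi)^*D_\nu\varphi\rangle=\tfrac12\langle\partial_\mu\rho\,\partial_\nu\rho\rangle+\tfrac12\langle\hat wA_\mu A_\nu\rangle=J\,g_{\mu\nu}+K\,u_\mu u_\nu .\tag{37}$$

As observed in [3], the scalar field equation fixes the trace,

$$DJ-K=\tfrac12\Box\langle\varphi^*\varphi\rangle-\langle\hat w\,V'(\hat w)\rangle .\tag{38}$$

Only $K$ needs a new computation. It vanishes at order $e_0^0$, so by (15) it suffices to find it in the states $\Omega_r$ at order $e_0^2$.

### 5.1 $\langle\partial_\mu\rho\,\partial_\nu\rho\rangle$

The mean field contributes $v^2u_\mu u_\nu$. By (28), the noninvariant part of the connected propagator is $-[k/\lambda+O(1)](aa')^{-\lambda}$, which contributes $-k\lambda\,u_\mu u_\nu$. The coefficient of $u_\mu u_\nu$ is therefore,

$$v^2+k\,\partial_rv=-k\,\Gamma_0W_1 .\tag{39}$$

### 5.2 $\langle\hat wA_\mu A_\nu\rangle$

First consider $Y_{\mu\nu}=\langle wA_\mu A_\nu\rangle$ for a prescribed mass-squared $w+\delta w(x)$, with $-\Box\delta w=q\,\delta w$. By covariance the linear response is,

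$$\delta Y_{\mu\nu}=\frac{T-wB}D\,g_{\mu\nu}\,\delta w+\chi(q)\Big(\nabla_\mu\nabla_\nu-\frac{g_{\mu\nu}}D\Box\Big)\delta w .\tag{40}$$

The field equation $\nabla^\mu(wA_\mu)=0$ implies $\nabla^\mu(wA_\mu A_\nu)=wA^\mu F_{\mu\nu}+\frac12w\,\partial_\nu A^2$. By (11), the response kernel of $wA^\mu F_{\mu\nu}$ points along the geodesic and equals,

$$d\,w\,\Delta_\perp\dot G=\tfrac12\partial_\theta\big[\dot G^2+c\,m^2G^2\big].$$

The eigenvalue of $\dot G^2$ is $kj-(\frac q2+m^2)b$, where $kj$ is the contact term omitted from (21). Taking the divergence of (40) then gives,

$$\frac dD(D-q)\chi=\frac12\Big\{\Big[(d-2)m^2-\frac q2\Big]b+kj\Big\}-\frac TD-\frac c{2D}\,wB .$$

At $q=0$ this becomes,

$$\chi(0)\,d=k\Big[\frac{m^2j'}D-\frac{c\,j}{2D}-\frac{cd\,j}{2w}\Big].\tag{41}$$

Define $X(w)$ by $X'=\chi(0)$. From (2), the response of $Y_{\mu\nu}$ to $h=L$ contains $-\partial_rX\,u_\mu u_\nu$.

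Now let $h$ fluctuate. Its mean contributes $-v\,\partial_rX$. The quadratic response is contracted with the propagator (5). The invariant part $A(y)$ yields only $g_{\mu\nu}$. In the part $k\ln a+k\ln a'$, one leg is constant and acts as $\partial_r$, so it contributes $-k\,\partial_r^2X$. The total is $-\Gamma_0X$.

### 5.3 The final result

Add the two contributions, and use (16) to replace $\Gamma_0$ by $\partial_L$. The poles at $w=0$ in (17) and (41) cancel, leaving,

$$\boxed{\ K=-\frac1{2d}\,\partial_L\langle Q(\hat w)\rangle+O(e_0^4),\qquad Q'=V'+k\Big[\frac{(m^2j)'}D+\frac c2\,j\Big].\ }\tag{42}$$

Equations (36), (38) and (42) determine the whole tensor through NLL order.

For the choice (18), $V'=-\frac12kd\,[(m^2j)'_0+\frac12(m^2j)''_0\,w]$, where the subscript means $w=0$. Then,

$$\frac{Q'}k=-\frac5{2\epsilon}+\frac14-\frac{13}8w+\frac54\Psi+\frac{w+2}4\Psi',\qquad K=\frac{\alpha_0k}d\Big[\frac5\epsilon-\frac12+18\,\alpha_0\ln a+\dots\Big].\tag{43}$$

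The only divergence in $Q$ is linear in $w$. A single counter-operator, $\nabla_\mu\nabla_\nu(\varphi^*\varphi)$, therefore renormalizes the traceless part to this accuracy.

## 6 $\langle\Omega|\varphi^*\varphi|\Omega\rangle$

Here I renormalize (36), expand it through four loops, and compare with the direct two loop computation.

### 6.1 Renormalization

Define a renormalized coupling $\alpha=e^2k$, a variable $z$ and a composite operator by,

$$\alpha_0=\alpha\Big(1-\frac\alpha{3\epsilon}\Big),\qquad w=\alpha_0\bar\jmath+\Big(1-\frac{10\alpha}{3\epsilon}\Big)z,\qquad[\varphi^*\varphi]=\Big(1+\frac{3\alpha}\epsilon\Big)(\varphi^*\varphi-k\bar\jmath).\tag{44}$$

The first relation is the usual one loop charge renormalization. Choose $V$ so that $U$ has no terms linear or quadratic in $z$, which extends the prescription of [5] to two loops. Any other finite parts simply add a quadratic polynomial to the potential.

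Since $\Theta w=w+\alpha_0\bar\jmath$, the limit $D\to4$ of (36), with $H$ restored, is,

$$\boxed{\begin{gathered}\langle\Omega|[\varphi^*\varphi]|\Omega\rangle=\frac{H^2}{2e^2}\Big\{\Big[e^{t\mathcal F}z\Big]_{z=0}+O(\alpha^2)\Big\},\qquad t=\frac{e^2}{2\pi^2}\Big(\ln a+\frac{11}{12}\Big),\\ \mathcal F=e^{U_1+\alpha U_2}\,\partial_z\,\big[z+\alpha\,n(z)\big]\,e^{-U_1-\alpha U_2}\,\partial_z .\end{gathered}}\tag{45}$$

Here $U_1(z)$ is given by (18), and the two new functions are,

$$n=3z+2(1-z)\Psi'-\Psi+\tfrac23\big(zU_1'+2z^2U_1''\big)+6z(z+2)\beta,\tag{46}$$

$$U_2=\Big\{-\Big(\frac{13z}{18}+\frac{37}9+\frac7{6z}\Big)\Psi+\frac{1-z}z\Psi'-\frac{z-4}{6z}\Psi^2-(z+2)\sigma\Big\}_{\ge3}.\tag{47}$$

The subscript means that the Taylor terms of degree below three are dropped. The functions $\beta$ and $\sigma$ are the convergent one-dimensional integrals (56) and (54) of the Appendix.

To derive (46), substitute (44) in (34) and (35). The constant term of $N$ cancels because $R(0)=\bar\jmath+1/d$. The rescalings contribute $3z/\epsilon$ to $n$. This cancels the pole in $R-R(0)=3j_1z+2(z-1)\Psi'+\Psi$, and the remainder is (46).

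To derive (47), note that $U_2=W_2/\alpha+(\bar\jmath-10z/3\epsilon)U_1'$, up to a quadratic polynomial. The Appendix shows that,

$$S=(\text{linear in }w)+\frac2c\Big(\bar\jmath+\frac Dc\Big)\Psi+\sigma+O(\epsilon).\tag{48}$$

Insert (9) and (48) in (33). The terms with neither $\Psi$ nor $\sigma$ form a quadratic polynomial, whose nonconstant part is absorbed by $V$. The terms $\bar\jmath\,\Psi'$ cancel, and the remaining terms in $\Psi'$, $\Psi^2$ and $\sigma$ are finite. The coefficient of $\Psi$ is,

$$-\frac{5(z+c)}{3\epsilon}-\bar\jmath\Big(1+\frac{2z}c\Big)-\frac{z-c^2}d\Big(j_1-\frac1{cz}\Big)-\frac{2D(z+c)}{c^2}-\frac1{2z}.\tag{49}$$

Its residue at $\epsilon=0$ is $-\frac53(z+2)+2(1+z)-\frac13(z-4)=0$. Its finite part is the one shown in (47).

### 6.2 Three and four loops

Write $n=n_1z+n_2z^2+n_3z^3+\dots$, and let $\overline f$ denote $[e^{t\mathcal F}f]_{z=0}$. Then,

$$\partial_t\overline z=1+\alpha\,\overline{n'}-\overline{(z+\alpha n)(U_1'+\alpha U_2')}.$$

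At order $\alpha^0$ one has $\overline{z^p}=p!\,t^p+O(t^{p+3})$. Integrating gives,

$$\overline z=t-\tfrac32\big(\tfrac54-\zeta_3\big)t^4+O(t^5)+\frac{e^2}{8\pi^2}\Big[n_1t+n_2t^2+2n_3t^3+O(t^4)\Big].\tag{50}$$

The three terms in the bracket belong to two, three and four loops. From (10), (18), (46) and (57),

$$n_1=9-\frac{2\pi^2}3,\qquad n_2=\frac{31}2-\pi^2-6\zeta_3,\qquad n_3=\frac{361}6-\frac{7\pi^2}3-\frac{37}3\zeta_3-\frac{2\pi^4}9 .\tag{51}$$

The stationary value of $\overline z$ is,

$$\overline z_\infty=\langle z\rangle_1-\alpha\big[\langle zU_2\rangle_1-\langle z\rangle_1\langle U_2\rangle_1\big]+O(\alpha^2),\tag{52}$$

where $\langle\cdot\rangle_1$ is the normalized average over $z>0$ with weight $e^{-U_1}$. The first term is the photon mass-squared, approximately $3.2991H^2$, found in [5].

### 6.3 Comparison with the two loop computation

At order $e^2$, equations (44) and (50) give $\partial_L\langle\varphi^*\varphi\rangle=2k[1-\alpha(3/\epsilon-n_1)]$. Also $V_1=-\frac D2\gamma(0)$, where $\gamma(y)$ is the Lorentz gauge photon function of [3]. Substitute these and (43) in (38), using $k^2=[2+\epsilon+O(\epsilon^2)]\Gamma(D-1)/(4\pi)^D$. The result is,

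$$\begin{aligned}J&=-\frac dDk+e^2\gamma(0)\big[A(0)+2k\ln a\big]+\frac{e^2}{(4\pi)^D}\Big\{\frac{16\,\Gamma(D-1)}{(D-1)(D-4)}-\frac{37}2+2\pi^2\Big\},\\K&=\frac{e^2}{(4\pi)^D}\Big\{\frac{10\,\Gamma(D-1)}{(D-1)(D-4)}+\frac83\Big\}.\end{aligned}\tag{53}$$

This is to be compared with the final formula of section 4 of [3], at $\delta\xi_{\rm fin}=0$ and multiplied by $1+\delta Z_2$. Every term agrees, except that [3] has $-17$ in place of $-\frac{37}2$.

The difference comes from one entry of Table 2 of [3]. Put $s=y/4$. In $D=4$, the expansions of $A'(y)$ and $\gamma'(y)$ given there imply,

$$A'\gamma'=\frac3{32(4\pi)^4}\Big[\frac1{s^4}+\frac1{s^3}-\frac{5+2\ln s}{s^2}+\dots\Big],$$

$$\int\mathrm dy\,A'\gamma'=\frac3{8(4\pi)^4}\Big[-\frac1{3s^3}-\frac1{2s^2}+\frac{7+2\ln s}s+\dots\Big].$$

After multiplication by $2-y=2-4s$, the coefficient of $1/s$ is $14+2=16$, whereas the table lists 13. By Table 4 of [3], this term enters with weight $-\frac12$. The correction changes $-17$ to $-17-\frac32=-\frac{37}2$, so the two computations agree completely. The same change applies to equation (71) of [4], and the number 40 in its equation (73) becomes 44.

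## 7 Discussion

The two loop results of [3] and the leading logarithms of [5] have been extended in three ways:

- Equations (36), (38) and (42) give the next-to-leading logarithms of both bilinears at every loop order, in $D$ dimensions and for arbitrary finite counterterms. Equation (36) also covers all higher powers of $\varphi^*\varphi$.
- Equations (45)–(47) give the renormalized Fokker-Planck operator at next-to-leading order, and (52) gives the first correction to its stationary value.
- Equation (51) gives the three and four loop coefficients in closed form, and (53) corrects the two loop one.

The comparison with [3] tests the diffusion coefficient and the traceless part against a computation done in another gauge by another method. It does not test $U_2$, which first affects (50) at five loops. The flat space limit provides that test.

For large $z$ one has $\Psi\to\frac z2(\ell+1)$, where now $\ell=\ln(z/\bar\mu^2)$ and $\bar\mu$ is the $\overline{\rm MS}$ scale implied by (44). The flat space sunset is $S=-\frac{D-2}{2(D-3)}j^2/z$. Comparison with (48) gives $\sigma\to\frac{11}6\Psi-\Psi^2/z$, up to a multiple of $z$. Apart from the $\overline{\rm MS}$ quartic coupling and a constant times $\alpha z^2$,

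$$U_1+\alpha U_2\longrightarrow z^2\Big\{\frac18\Big(\ell-\frac56\Big)+\alpha\Big(\frac5{24}\ell^2-\frac{31}{36}\ell\Big)\Big\}.$$

By (44), $\mathrm d\ln z/\mathrm d\ln\bar\mu=\frac{10}3\alpha$, so the derivative of this expression with respect to $\ln\bar\mu$ is $\frac{13}9\alpha z^2$. The potential energy is $3kU$, with $z=2e^2\varphi^*\varphi$. The beta function of the coefficient of $(\varphi^*\varphi)^2$ must therefore contain $-\frac{208}3e^6/(16\pi^2)^2$. This is the known two loop value [20].

These results hold order by order in perturbation theory, for states with properties (A) and (B). I have not constructed the corrected initial state, nor evaluated the integrals in (52) numerically. At NLL order the initial state enters only through the constant $A(0)$, and changing it only shifts the number $11/12$ in (45). The next order would require a three loop potential, a two loop diffusion coefficient and a third derivative term in $\Gamma$.

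## 8 Appendix: The Functions $\sigma$ and $\beta$

In $D=4$, put $s=\sin^2(\theta/2)$ and write $G=\frac k2\mathsf G$ and $\bar G=\frac k2\bar{\mathsf G}$, where,

$$\mathsf G=\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)\,{}_2F_1\big(\tfrac32+\nu,\tfrac32-\nu;2;1-s\big),\qquad\bar{\mathsf G}=\frac1s-2\ln s-\frac{14}3 .$$

Here $\nu^2=\frac14-w$, and the measure is $16\pi^2s(1-s)\,\mathrm ds$. Equation (6) becomes $\partial_s^2[s(1-s)\mathsf G]=w\mathsf G$, whose iterative solution is,

$$\mathsf G=\frac1s+w\,\frac{\ln s}{1-s}+w^2\Big[\frac{\ln s}{1-s}+\frac{\zeta_2-{\rm Li}_2(1-s)}s\Big]+O(w^3).$$

**The sunset.** In $D$ dimensions write $G=G_0+wG_1+\tilde G$, where $G_0$ and $G_1$ are the first two Taylor coefficients in $w$. The remainder is continuous at coincidence, with $\tilde G(0)=k\Psi$. Then,

$$G^2=\big[G_0^2+2wG_0G_1\big]+2k\Psi\,G_0+\big[(G-G_0)^2+2G_0(\tilde G-k\Psi)\big].$$

Integrate this against $\bar G$. The first bracket gives a linear function of $w$. For the middle term, partial fractions in the mode sum give $\int G_0\bar G=\frac kc(\bar\jmath+\frac Dc)$. The last bracket gives an integral that converges in $D=4$. This proves (48), with,

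$$\sigma(w)=\frac14\int_0^1\mathrm ds\,s(1-s)\,\bar{\mathsf G}\,\Big[\mathsf G^2-\frac1{s^2}-\frac{2w\ln s}{s(1-s)}-\frac{4\Psi}s\Big].\tag{54}$$

**The slope of the bubble.** Define the weight,

$$p(s)=\begin{cases}s^2-2s(1-s)\ln(1-s),&0<s<1,\\[2pt] 2s-1-2s(s-1)\ln\dfrac s{s-1},&s>1.\end{cases}\tag{55}$$

The quantity $s^2(1-s)^2\,\partial_s\big[p/(s-s^2)\big]$ equals $3s^2-2s^3$ for $s<1$, and 1 for $s>1$. A propagator of mass $M$ obeys $M^2s(1-s)\mathsf G_M=\partial_s[s^2(1-s)^2\partial_s\mathsf G_M]$. It is regular at $s=1$ and vanishes as $s\to\infty$. Two partial integrations, whose surface terms vanish, give,

$$M^2\int_0^\infty\mathrm ds\,p\,\mathsf G_M=6\int_0^1\mathrm ds\,s(1-s)\,\mathsf G_M=\frac6{M^2}.$$

By (13), $\partial_qb(0)=-\int\mathrm dM^2\varrho/M^4$. Therefore,

$$\beta(w)=-\frac1{12}\int_0^\infty\mathrm ds\,p(s)\,\mathsf G^2(s).\tag{56}$$

The expansion through $w^2$ needs four integrals. Each is done by expanding in $s$ on $(0,1)$ and in $1/s$ on $(1,\infty)$, and the two ranges are displayed in that order. The last is first integrated by parts, using $\partial_s{\rm Li}_2(1-s)=\ln s/(1-s)$. With $H_n$ the harmonic numbers,

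$$\begin{aligned}
\int\frac p{s^2}&=(2\zeta_2-1)+(2\zeta_2-3),\\
\int\frac{p\ln s}{s(1-s)}&=(\zeta_2-3)+(\zeta_2-2),\\
\int\frac{p\ln^2s}{(1-s)^2}&=\sum_{n\ge1}\frac{2n+4H_n}{(n+2)^3}+\sum_{n\ge1}\frac{2n+4-4H_{n+1}}{n^3}\\
&=(\zeta_4+6\zeta_2-10)+(6\zeta_2-5\zeta_4-4),\\
\int\frac{p\,[\zeta_2-{\rm Li}_2(1-s)]}{s^2}&=\Big[(4\zeta_2-3)(\zeta_2-1)+\sum_{n\ge2}\frac{2\psi'(n+1)}{(n-1)n^2}\Big]+\sum_{n\ge2}\frac{2\psi'(n)}{n^2(n+1)}\\
&=(\tfrac{17}2\zeta_4-\zeta_2-5)+(\tfrac72\zeta_4-\zeta_2-2).
\end{aligned}$$

The sums follow from partial fractions, together with $\sum H_n/n^3=\frac54\zeta_4$ and $\sum\psi'(n)/n^2=\frac74\zeta_4$. Substituting in (56) gives,

$$\beta=\frac{1-\zeta_2}3+\frac{5-2\zeta_2}6\,w+\Big(\frac{19}6-\zeta_2-\frac53\zeta_4\Big)w^2+O(w^3).\tag{57}$$
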